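\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ez}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\mathrm{e}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\rb}{\overline{\mathbf{b}}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Grad}{\bm{\nabla}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\vv}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{Calibrated geodesics in weighted Berwald spacetimes:\\
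An elementary proof of the splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Lu--Minguzzi--Ohta splitting theorem
for timelike geodesically complete, weighted Berwald spacetimes.
Rays near the given line are constructed as in the Hopf--Rinow theorem,
using the lower semi-continuous envelope of the Busemann function.
The second variation formula and one explicit barrier then show that the Busemann function is affine.
The proof needs no theory of co-rays or cut loci, no Bochner formula,
and no result on elliptic equations.
\end{abstract}

\section{Introduction}

The aim of this note is to give an elementary proof of the \emph{splitting theorem}
for weighted Berwald spacetimes, due to Lu, Minguzzi and Ohta \cite{LMO}.

Its prototype says that a timelike geodesically complete Lorentzian spacetime
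with nonnegative timelike Ricci curvature and a timelike straight line is a product.
Eschenburg \cite{Es} proved this for globally hyperbolic spacetimes,
Galloway \cite{Ga} showed that global hyperbolicity can replace completeness,
and Newman \cite{Ne} obtained the statement just given.
Newman's proof was simplified by Galloway--Horta \cite{GH},
and weights were added by Case \cite{Ca} and Woolgar--Wylie \cite{WW}.
The version we prove is as follows;
the terminology is recalled in Sections~\ref{sc:pre}--\ref{sc:ray}.

\begin{theorem}[Splitting theorem]\label{th:split}
Let $(M,L,\Psi)$ be a weighted Berwald spacetime of dimension $n+1 \ge 2$,
connected and timelike geodesically complete.
Assume that
\begin{enumerate}[$(1)$]
\item $\Ric_N \ge 0$ on $\Omega$ for some $N \in (-\infty,0) \cup [n,+\infty]$,
\item $(M,L,\Psi)$ is $\ez$-complete for some $\ez$ in the range \eqref{eq:erange},
\item $M$ contains a timelike straight line $\eta:\R \lra M$.
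\end{enumerate}
Then the past Busemann function $\rb$ of $\eta$ is smooth,
and there are a complete $n$-dimensional Riemannian manifold $(\Sigma,h)$ and an isometry
\[ \Theta:(\R \times \Sigma,-\td t^2+h) \lra (M,g_{\Grad \rb}). \]
Each curve $\Theta(\cdot,x)$ is a straight line bi-asymptotic to $\eta$, along which $\Psi$ is constant.
\end{theorem}

\begin{corollary}[Isometric translations]\label{cr:trans}
The maps $\Theta(s,x) \longmapsto \Theta(s+t,x)$, $t \in \R$, preserve $L$.
\end{corollary}

These statements contain \cite[Theorem~1.2, Corollary~1.3]{LMO},
where two more hypotheses are imposed:
the connection comes from a suitable Lorentzian metric,
and $\eta$ lifts to a straight line in the universal cover for that metric.
Caponio, Ohanyan and Ohta \cite{COO}, working with a measure as the weight,
have already removed both.
Thus our contribution is the proof rather than the statement.

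The argument in \cite{LMO} invokes the weighted Lorentzian splitting theorem for the auxiliary metric.
The simplest earlier approach known to us is the elliptic one of
Braun, Gigli, McCann, Ohanyan and S\"amann \cite{BGMOS},
which \cite{COO} carries over to Finsler spacetimes.
It starts from the regularity theory of \cite{GH}
(limit curves, generalized co-rays, existence of maximizers, Lipschitz estimates).
It then establishes equi-semiconcavity and a weak comparison theorem across the cut locus,
applies the strong maximum principle for operators with measurable coefficients,
and concludes with a Bochner-type identity.
The horosphere method described in \cite{Ga2} avoids that regularity theory,
but it assumes global hyperbolicity.

Our proof uses none of these ingredients and has three parts.
\begin{enumerate}[(a)]
\item
Without global hyperbolicity, distant points need not be joined by maximizers.
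We never look for such maximizers until the splitting has been proved.
Instead, we take the lower semi-continuous envelope of the Busemann function,
find a calibrated geodesic from a given point to a small sphere, and prolong it
(Lemma~\ref{lm:cal}, Proposition~\ref{pr:rays}).
This is the main simplification; it replaces all that is usually taken from \cite{GH}.
\item
Our support functions are lengths of explicit variations of a ray.
They are smooth by construction and their Hessians are index forms,
so cut points and conjugate points play no role.
One integration by parts (Lemma~\ref{lm:trace}) gives both the comparison inequality and its rigidity.
\item
A barrier on an annulus shows that the union of the calibrated lines is open
(Proposition~\ref{pr:key}), and parallel transport shows that it is all of $M$.
\end{enumerate}
Beyond elementary differential geometry,
we rely only on the basic facts (F1)--(F4) of Section~\ref{sc:pre},
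none of which involves a curvature bound or a Busemann function.

Several of the underlying ideas are borrowed.
Calibrated curves come from weak KAM theory;
see \cite{ZWC} for globally hyperbolic spacetimes, and compare the adapted curves of \cite{BGMOS2}.
Controlling rays near $\eta$ by cutting a corner goes back to \cite{Es,GH}.
Support functions and Hopf's barrier are used as by Calabi \cite{Cal} and Eschenburg--Heintze \cite{EH},
with a one-sided Hessian bound as in \cite{Es,AGH}.
The positive-definite trace taken below is the non-divergence form of the
$p$-d'Alembertian of \cite{BGMOS,COO} with $p=0$.
Globalization by parallel transport is also known; see \cite{Es,BGMOS} and the appendix of \cite{Ga2}.

Section~\ref{sc:pre} fixes notation, and Section~\ref{sc:wt} contains the curvature estimate.
Rays and support functions are constructed in Section~\ref{sc:ray}.
The barrier argument occupies Section~\ref{sc:key},
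and Section~\ref{sc:split} completes the proof.

\section{Preliminaries for Berwald spacetimes}\label{sc:pre}

We use the conventions of \cite{LMO}.
A \emph{Lorentz--Finsler structure} is a positively $2$-homogeneous function $L:TM \lra \R$,
smooth off the zero section,
whose fiberwise Hessian $g_v$ at every $v \neq 0$ has signature $(-,+,\ldots,+)$.
A time orientation selects a component $\Omega_x$ of $\{L<0\} \cap T_xM$ for each $x$;
their union is $\Omega$.
We call the vectors in $\Omega$ \emph{timelike} and those in $\ol{\Omega} \setminus 0$ \emph{causal},
so both words include ``future-directed''.
Put
\[ F:=\sqrt{-2L}\ \text{ on } \ol{\Omega}, \qquad
 \Omega^1:=\Omega \cap \{F=1\}, \qquad \LL(v):=g_v(v,\cdot). \]
The covector $\LL(v)$ is the fiber derivative of $L$ at $v$.

Causal curves are piecewise $C^1$ and have length $\ell(\gamma):=\int F(\dot{\gamma}) \,\td t$.
We write $x \le y$ if $x=y$ or a causal curve runs from $x$ to $y$.
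The \emph{distance} $d(x,y) \in [0,\infty]$ is the supremum of the lengths of such curves,
and is $0$ if there are none.
A \emph{timelike straight line} is a unit speed timelike geodesic $\eta:\R \lra M$
with $d(\eta(s),\eta(t))=t-s$ for $s<t$.

The \emph{Berwald} condition says that the Chern connection
is a torsion-free linear connection $D$ on $M$.
Geodesics, $\exp$, parallel transport, $\Hess \phi:=D\td\phi$ and
$R(X,Y):=[D_X,D_Y]-D_{[X,Y]}$ all refer to $D$.
We denote by $\zeta_v$ the geodesic with $\dot{\zeta}_v(0)=v$;
\emph{timelike geodesic completeness} means that it is defined on $\R$ whenever $v \in \Omega$.
The Ricci curvature $\Ric(v)$ is the trace of $R_v:=R(\cdot,v)v$.

The following facts are standard.
\begin{enumerate}[(F1)]
\item
The function $d$ is lower semi-continuous \cite[Proposition~6.7]{Min-Ray},
and $d(x,z) \ge d(x,y)+d(y,z)$ for $x \le y \le z$.
\item
Every point has a \emph{convex} neighborhood $U$:
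any $x,y \in U$ are joined by a unique geodesic $[0,1] \lra U$,
whose initial velocity $\vv{xy}$ is smooth in $(x,y)$.
If $\gamma$ is a causal curve in $U$ from $x$ to $y$, then $\vv{xy}$ is causal
and $\ell(\gamma) \le F(\vv{xy})$,
with equality only if $\gamma$ is a reparametrization of that geodesic
\cite[Theorems~4, 6]{Min-conv}.
\item
The map $\LL$ is a diffeomorphism from $\Omega$ onto an open subset of $T^*M$ \cite{Min-cone}.
The \emph{gradient} of a function $\phi$ with $\td\phi \in \LL(\Omega)$ is
$\Grad\phi:=\LL^{-1}(\td\phi) \in \Omega$.
\item
Parallel transport preserves $L$
(\cite[Proposition~10.1.1]{BCS}; the proof does not depend on the signature).
Hence it preserves $\Omega$ and commutes with $v \longmapsto g_v$ and with $\LL$.
\end{enumerate}

A broken causal geodesic has a \emph{corner} where its two velocities are not positively proportional.
By (F2), a broken causal geodesic with a corner is strictly shorter than the distance between its endpoints.

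By (F4), $L$ is annihilated by horizontal vector fields on $TM$, and hence by their brackets.
This means $g_v(v,Av)=0$ for every $A=R(w_1,w_2)$ and $v \neq 0$.
Differentiating in $v$ in a direction $w$, and then taking $A=R(w,v)$, we get
\begin{equation}\label{eq:skew}
g_v\big( v,R(w,v)w \big) =-g_v(R_v w,w).
\end{equation}

Finally, for $v \in \Omega^1$ we set
\[ g_v^{\perp}:=g_v+\LL(v) \otimes \LL(v), \qquad \hat{g}_v:=g_v+2\LL(v) \otimes \LL(v). \]
Any $g_v$-orthonormal basis $v,e_1,\ldots,e_n$ is orthonormal for the positive-definite form $\hat{g}_v$.
The trace of a symmetric bilinear form $H$ with respect to $\hat{g}_v$ is denoted by $\tr_v H$.

\section{Weighted index forms}\label{sc:wt}

Let $\Psi \in C^{\infty}(M)$.
The \emph{weighted Ricci curvature} is
\[ \Ric_N(v):=\Ric(v)+\Hess\Psi(v,v)-\frac{\td\Psi(v)^2}{N-n}, \]
understood as a limit for $N=\infty$ and as the limit from above for $N=n$.
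The \emph{$\ez$-range} is
\begin{equation}\label{eq:erange}
\ez^2<\frac{N}{N-n} \ \text{ for } N \neq n, \qquad \ez \in \R \ \text{ for } N=n,
\end{equation}
where $N/(N-n):=1$ for $N=\infty$.
A timelike geodesically complete $(M,L,\Psi)$ is \emph{$\ez$-complete} if, for every $v \in \Omega$,
the function $\e^{2(\ez-1)\Psi(\zeta_v)/n}$ has infinite integral over both half-lines $\R_{\pm}$.

From now on the hypotheses of Theorem~\ref{th:split} are in force.
They are invariant under \emph{time reversal},
which replaces $L(v)$, $\Omega$, $\eta(t)$ with $L(-v)$, $-\Omega$, $\eta(-t)$.
If $N=n$, then $\td\Psi$ vanishes on the open set $\Omega$,
so $\Psi$ is constant and the hypotheses also hold with $(N,\ez)=(\infty,0)$.
We may therefore assume $N \neq n$, and then \eqref{eq:erange} says exactly that
\[ \kappa:=\frac{1-\ez^2}{n}+\frac{1}{N-n}>0. \]

By a \emph{cut-off} we mean a continuous, piecewise smooth, compactly supported function
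$f:\R \lra \R$ with $f(0)=1$.
For $v \in \Omega^1 \cap T_zM$ and $\zeta=\zeta_v$,
define symmetric bilinear forms $I^{\pm}_{v,f}$ on $T_zM$ by
\[ I^{\pm}_{v,f}(w,w):=\int_{\R_{\pm}}
 \Big\{ (f')^2 g_v^{\perp}(w,w) -f^2 g_{\dot{\zeta}}(R_{\dot{\zeta}}P_w,P_w) \Big\} \,\td t, \]
where $P_w$ is the parallel field along $\zeta$ with $P_w(0)=w$.
The cut-offs suited to the weight are the following. Put
\[ \psi(t):=\Psi\big( \zeta(t) \big)-\Psi(z), \qquad \alpha:=\frac{1-\ez}{n}, \qquad
 \varphi(t):=\int_0^t \e^{-2\alpha\psi(r)} \,\td r, \]
and, for $s>0$,
\[ f_s(t):=\e^{\alpha\psi(t)} \bigg( 1-\frac{\varphi(t)}{\varphi(\pm s)} \bigg)
 \ \text{ for } 0 \le \pm t \le s, \qquad f_s(t):=0 \ \text{ for } |t|>s. \]
We abbreviate $I^{\pm}_{v,s}:=I^{\pm}_{v,f_s}$.
By $\ez$-completeness, $|\varphi(\pm s)| \to \infty$ as $s \to \infty$.

\begin{lemma}[Trace estimate]\label{lm:trace}
For all $v \in \Omega^1$ and $s>0$,
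\[ \tr_v I^{\pm}_{v,s} \pm \td\Psi(v) +\frac{\kappa}{2} \int_{\R_{\pm}} (f_s \psi')^2 \,\td t
 \le \frac{n+2\ez^2/\kappa}{|\varphi(\pm s)|}. \]
\end{lemma}

\begin{proof}
Write $f=f_s=\e^{\alpha\psi}\chi$.
Since $g_v^{\perp}(v,v)=0$ and $R_{\dot{\zeta}}\dot{\zeta}=0$, we have
$\tr_v I^{\pm}_{v,s}=\int_{\R_{\pm}} \{ n(f')^2-f^2\Ric(\dot{\zeta}) \} \,\td t$.
Insert $-\Ric(\dot{\zeta}) \le \psi''-(\psi')^2/(N-n)$ and integrate $f^2\psi''$ by parts. This gives
\begin{align*}
\tr_v I^{\pm}_{v,s} \pm \psi'(0)
&\le \int_{\R_{\pm}} \bigg\{ n(f')^2-2ff'\psi'-\frac{(f\psi')^2}{N-n} \bigg\} \,\td t \\
&= \int_{\R_{\pm}} \e^{2\alpha\psi} \big\{ n(\chi')^2-2\ez\chi'\chi\psi'-\kappa(\chi\psi')^2 \big\} \,\td t \\
&\le \bigg( n+\frac{2\ez^2}{\kappa} \bigg) \int_{\R_{\pm}} \e^{2\alpha\psi}(\chi')^2 \,\td t
 -\frac{\kappa}{2} \int_{\R_{\pm}} (f\psi')^2 \,\td t.
\end{align*}
The first integral in the last line equals $1/|\varphi(\pm s)|$.
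\end{proof}

\section{Busemann functions and calibrated rays}\label{sc:ray}

The future and past \emph{Busemann functions} of $\eta$, with values in $[-\infty,\infty]$, are
\[ \bb(x):=\lim_{t \to \infty} \big\{ t-d\big( x,\eta(t) \big) \big\}, \qquad
 \rb(x):=\lim_{t \to \infty} \big\{ t-d\big( \eta(-t),x \big) \big\}. \]
By (F1), $t-d(x,\eta(t))$ is non-increasing once $x \le \eta(t)$;
if this never happens, then $\bb(x)=\infty$.
The same applies to $\rb$.
Clearly $\bb(\eta(t))=t=-\rb(\eta(t))$.
If $\bb(x),\rb(x)<\infty$, then $d(\eta(-t),x)+d(x,\eta(t)) \le 2t$ for large $t$.
In that case both values are finite and
\begin{equation}\label{eq:b+b}
\bb(x)+\rb(x) \ge 0.
\end{equation}

Let $u \le \bb$ and $\bar{u} \le \rb$ be the \emph{lower semi-continuous envelopes};
thus $u(x):=\sup_U \inf_U \bb$, where $U$ runs over the neighborhoods of $x$.
We have
\begin{equation}\label{eq:steep}
u(x) \le \bb(x) \le u(y)-d(x,y) \qquad \text{if } d(x,y)>0 \text{ and } u(y)<\infty.
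\end{equation}
Indeed, take $y_k \to y$ with $\bb(y_k) \to u(y)$.
By (F1), for large $k$ we have $d(x,y_k)>0$, and hence $\bb(x) \le \bb(y_k)-d(x,y_k)$.
Now let $k \to \infty$ and use (F1) again.
Every statement about $\bb$ and $u$ has a counterpart for $\rb$ and $\bar{u}$ by time reversal.

\subsection{Calibrated segments}

\begin{definition}[Calibrated segments]
A causal geodesic $\xi:[a,a'] \lra M$, $a<a'$, is \emph{calibrated} if $u(\xi(a))$ is finite and
$u(\xi(a')) \le u(\xi(a))+\ell(\xi)$.
\end{definition}

By a \emph{small ball} we mean an open coordinate ball whose closure is a compact subset
of a convex neighborhood.

\begin{lemma}[Existence and prolongation]\label{lm:cal}
\begin{enumerate}[{\rm (i)}]
\item
Let $B$ be a small ball and let $x \in B$ with $u(x)$ finite.
Then there is $y \in \del B$ such that $\zeta_{\vv{xy}}|_{[0,1]}$ is calibrated.
\item
If a timelike calibrated segment is followed by a calibrated segment,
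then there is no corner between them.
\item
If $v \in \Omega^1$ and $\zeta_v|_{[0,a]}$ is calibrated for some $a>0$, then
\[ \bb\big( \zeta_v(t) \big) =u\big( \zeta_v(t) \big) =u\big( \zeta_v(0) \big)+t
 \qquad \text{for all } t \ge 0. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i)
By the definitions of $u$, $\bb$ and $d$, there are $x_k \to x$, $t_k \to \infty$
and causal curves $\gamma_k$ from $x_k$ to $\eta(t_k)$ with $t_k-\ell(\gamma_k) \to u(x)$.
Causal curves in $B$ have bounded length by (F2).
So, for large $k$, the curve $\gamma_k$ meets $\del B$ at a first point $y_k$.
Then $\vv{x_ky_k}$ is causal and
\[ \bb(y_k) \le t_k-d\big( y_k,\eta(t_k) \big) \le t_k-\ell(\gamma_k)+F(\vv{x_ky_k}). \]
Along a subsequence $y_k \to y \in \del B$.
The nonzero vector $\vv{xy}$ is causal, and $u(y) \le u(x)+F(\vv{xy})$.

(ii)
Let the concatenation run from $x$ to $y$ and have length $l>0$.
Then $u(y) \le u(x)+l$, so \eqref{eq:steep} gives $d(x,y) \le l$.
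This excludes a corner.

(iii)
Put $\zeta=\zeta_v$.
The set of $T \ge a$ for which $\zeta|_{[0,T]}$ is calibrated is closed,
since $u$ is lower semi-continuous.
It has no largest element.
Indeed, for such $T$ the value $u(\zeta(T))$ is finite by \eqref{eq:steep},
a calibrated segment starts at $\zeta(T)$ by (i), and it prolongs $\zeta|_{[0,T]}$ by (ii).
Hence the set is unbounded.
Given $t \ge 0$, choose an element $T>t$ of it. By \eqref{eq:steep},
\[ \bb\big( \zeta(t) \big) \le u\big( \zeta(T) \big)-(T-t)
 \le u\big( \zeta(0) \big)+t \le u\big( \zeta(t) \big) \le \bb\big( \zeta(t) \big). \qedhere \]
\end{proof}

\subsection{Calibrated lines}

\begin{definition}[Calibrated lines]
A geodesic $\zeta=\zeta_v$ with $v \in \Omega^1$ is a \emph{calibrated line} if, for some $c \in \R$,
\begin{equation}\label{eq:line}
u\big( \zeta(t) \big) \le c+t, \qquad \bar{u}\big( \zeta(t) \big) \le -c-t
 \qquad \text{for all } t \in \R.
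\end{equation}
The union of all calibrated lines is denoted by $Z$. It contains $\eta(\R)$.
\end{definition}

For such $\zeta$, apply \eqref{eq:steep} with $y=\zeta(t+1)$.
By (F1) we get $\limsup_{x \to \zeta(t)} \bb(x) \le c+t$, where $x=\zeta(t)$ is allowed.
Likewise $\limsup_{x \to \zeta(t)} \rb(x) \le -c-t$.
Together with \eqref{eq:b+b}, this shows that
\begin{equation}\label{eq:cont}
\bb,\ u,\ -\rb,\ -\bar{u} \ \text{ are continuous at $\zeta(t)$, with common value } c+t.
\end{equation}
In particular, every segment of $\zeta$ is calibrated,
and $\zeta$ is a straight line by \eqref{eq:steep}.

\begin{proposition}[Rays near a calibrated line]\label{pr:rays}
Let $\zeta_{v_0}$ be a calibrated line, $p:=\zeta_{v_0}(0)$,
and let $K$ be a neighborhood of $v_0$ in $\Omega^1$.
Then $p$ has a neighborhood $W$ on which $\bb=u$ and $\rb=\bar{u}$ are finite,
and such that each $z \in W$ admits $v,\bar{v} \in K \cap T_zM$ with
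\begin{equation}\label{eq:rays}
\bb\big( \zeta_v(t) \big)=\bb(z)+t, \qquad
\rb\big( \zeta_{\bar{v}}(-t) \big)=\rb(z)+t \qquad \text{for all } t \ge 0.
\end{equation}
\end{proposition}

\begin{proof}
Fix a small ball $B \ni p$.
For $z$ near $p$, the value $u(z)$ is finite by \eqref{eq:cont};
let $y_z \in \del B$ be given by Lemma~\ref{lm:cal}(i).
Suppose that $z_k \to p$ and $y_{z_k} \to y$.
Then $\vv{py}$ is causal and, by \eqref{eq:cont},
\[ u(y) \le \liminf_{k \to \infty} \big\{ u(z_k)+F(\vv{z_ky_{z_k}}) \big\} =u(p)+F(\vv{py}). \]
By Lemma~\ref{lm:cal}(ii), applied with $\zeta_{v_0}|_{[-1,0]}$ as the first segment,
$\vv{py}$ is a positive multiple of $v_0$.
Since $\del B$ is compact, it follows that for all $z$ close to $p$
the vector $\vv{zy_z}$ is timelike and $v:=\vv{zy_z}/F(\vv{zy_z})$ lies in $K$.
Lemma~\ref{lm:cal}(iii) gives the assertions on $\bb$, and time reversal gives those on $\rb$.
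\end{proof}

\subsection{Support functions}

An \emph{upper support} of a function $\phi$ at $z$ is a smooth function $\rho$,
defined near $z$, with $\rho \ge \phi$ and $\rho(z)=\phi(z)$.

\begin{lemma}[Support functions]\label{lm:supp}
Let $\bb(z),\rb(z)$ be finite and let $v,\bar{v} \in \Omega^1 \cap T_zM$ satisfy \eqref{eq:rays}.
For every cut-off $f$, there are upper supports $\rho$ of $\bb$ and $\bar{\rho}$ of $\rb$ at $z$
such that, at $z$,
\[ \td\rho=-\LL(v), \quad \Hess\rho=I^+_{v,f}, \qquad
 \td\bar{\rho}=\LL(\bar{v}), \quad \Hess\bar{\rho}=I^-_{\bar{v},f}. \]
\end{lemma}

\begin{proof}
Put $\zeta=\zeta_v$ and take $s>0$ with $f=0$ on $[s,\infty)$.
For small $w \in T_zM$, the curve
\[ \gamma_w(t):=\exp_{\zeta(t)}\big( f(t)P_w(t) \big), \qquad t \in [0,s], \]
is timelike and runs from $\exp_z w$ to $\zeta(s)$.
By \eqref{eq:steep} and \eqref{eq:rays}, the formula
$\rho(\exp_z w):=\bb(z)+s-\ell(\gamma_w)$ defines an upper support of $\bb$ at $z$.

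Let $T:=\del_t \gamma_{rw}(t)$.
The curves $r \longmapsto \gamma_{rw}(t)$ are geodesics and $D$ is torsion-free.
Hence $D_rT=f'P_w$ and $D_rD_rT=f^2R(P_w,\dot{\zeta})P_w$ at $r=0$.
By (F4) and \eqref{eq:skew}, at $r=0$,
\[ \del_r L(T)=f'g_v(v,w), \qquad
 \del_r^2 L(T)=(f')^2g_v(w,w)-f^2g_{\dot{\zeta}}(R_{\dot{\zeta}}P_w,P_w). \]
Since $F=\sqrt{-2L}$ and $F(\dot{\zeta})=1$, we also have there
\[ -\del_r F(T)=\del_r L(T), \qquad -\del_r^2 F(T)=\del_r^2 L(T)+\big( \del_r L(T) \big)^2. \]
Integration over $[0,s]$, with $\int_0^s f' \,\td t=-1$, yields the formulas for $\rho$.
For $\bar{\rho}$, use $\zeta_{\bar{v}}$ on a long interval $[-s,0]$, over which $f'$ has integral $1$.
\end{proof}

\section{A barrier argument}\label{sc:key}

\begin{proposition}[Openness]\label{pr:key}
The set $Z$ is open.
\end{proposition}

\begin{proof}
Let $\zeta_{v_0}$ be a calibrated line and $p:=\zeta_{v_0}(0)$.
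Work in a chart around $p$, and write $|\cdot|$ for its Euclidean norms.
Choose a compact neighborhood $K$ of $v_0$ in $\Omega^1$ so small that, for some constant $C$,
\begin{equation}\label{eq:Lip}
|v-\bar{v}| \le C|\LL(v)-\LL(\bar{v})|, \qquad
|\tr_v H-\tr_{\bar{v}}H| \le C|v-\bar{v}|\,|H|
\end{equation}
for all $v,\bar{v} \in K$ over the same point and all symmetric forms $H$.
This is possible by (F3) and the smoothness of $v \longmapsto \hat{g}_v$.
Let $W=\{|x-p|<2r\}$ be as in Proposition~\ref{pr:rays}.
On $W$ the function $E:=\bb+\rb=u+\bar{u}$ is finite, nonnegative and lower semi-continuous,
and $E(p)=0$.
We claim that $E=0$ on $\{|x-p|<r\}$.

\medskip\noindent\textbf{Step 1} (The barrier).
Suppose that $E(a)>0$ and $|a-p|<r$.
Put $\varrho(x):=|x-a|$, and choose $\delta \in (0,\varrho(p))$
with $E \ge E(a)/2$ on $\{\varrho=\delta\}$.
The compact annulus $A:=\{\delta \le \varrho \le r\} \subset W$ has $p$ in its interior.
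For $\sigma>0$ put
\[ \vartheta:=\e^{-\sigma\varrho}-\e^{-\sigma r}, \]
and take $\tau>0$ so small that $\tau\vartheta \le E(a)/2$ and $\tau|\Hess\vartheta| \le 1$ on $A$.
Below, $C$ denotes positive constants that may depend on $K$ and $A$,
but not on $\sigma$, $\tau$ or the parameter $s$.
From $\Hess\vartheta=|\td\vartheta|(\sigma\,\td\varrho \otimes \td\varrho-\Hess\varrho)$
and the positive-definiteness of $\hat{g}_w$, we obtain
\begin{equation}\label{eq:barrier}
\tr_w \Hess\vartheta \ge (\sigma/C-C)|\td\vartheta| \qquad \text{for all } w \in K \text{ over } A.
\end{equation}

The function $E-\tau\vartheta$ is nonnegative on $\del A$ and negative at $p$.
Hence its minimum over $A$ is attained at an interior point $z$.
Take $v,\bar{v} \in K \cap T_zM$ satisfying \eqref{eq:rays},
and put $H_s:=I^+_{v,s}$ and $\ol{H}_s:=I^-_{\bar{v},s}$.
For any upper supports $\rho$, $\bar{\rho}$ of $\bb$, $\rb$ at $z$,
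the function $\rho+\bar{\rho}-\tau\vartheta$ has a local minimum at $z$.
Lemma~\ref{lm:supp} therefore gives, at $z$,
\begin{equation}\label{eq:min}
\LL(\bar{v})-\LL(v)=\tau\,\td\vartheta, \qquad
H_s+\ol{H}_{s'} \ge \tau\Hess\vartheta \quad \text{for all } s,s'>0.
\end{equation}

\medskip\noindent\textbf{Step 2} (The contradiction).
The form $\ol{H}_1$ depends continuously on $\bar{v} \in K$, so $|\ol{H}_1| \le C$.
Thus \eqref{eq:min} with $s'=1$ gives $H_s \ge -C\hat{g}_v$.
By Lemma~\ref{lm:trace}, $\tr_v H_s \le C$ for large $s$.
These two bounds imply $|H_s| \le C$ for large $s$.
Now take $s'=s$ in \eqref{eq:min}.
By \eqref{eq:Lip} and Lemma~\ref{lm:trace}, as $s \to \infty$,
\begin{align*}
\tau\tr_{\bar{v}}\Hess\vartheta
&\le \tr_v H_s+\tr_{\bar{v}}\ol{H}_s+C|v-\bar{v}| \\
&\le \td\Psi(\bar{v}-v)+C|v-\bar{v}|+o(1).
\end{align*}
Moreover, $|v-\bar{v}| \le C\tau|\td\vartheta|$ by \eqref{eq:Lip} and \eqref{eq:min}.
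Hence $\tr_{\bar{v}}\Hess\vartheta \le C|\td\vartheta|$ at $z$.
Since $\td\vartheta \neq 0$, this contradicts \eqref{eq:barrier} for large $\sigma$,
and the claim follows.

\medskip\noindent\textbf{Step 3} (Lines).
Let $|z-p|<r$ and take $v,\bar{v}$ as in \eqref{eq:rays}.
As $E$ has a local minimum at $z$, Lemma~\ref{lm:supp} gives $\LL(v)=\LL(\bar{v})$,
that is, $v=\bar{v}$.
Put $c:=\bb(z)=-\rb(z)$.
The inequality $u(\zeta_v(t)) \le c+t$ follows from \eqref{eq:rays} for $t \ge 0$
and from \eqref{eq:steep} for $t<0$.
The other inequality in \eqref{eq:line} follows by time reversal.
Thus $z \in Z$.
\end{proof}

\section{Proof of the splitting theorem}\label{sc:split}

\subsection{Local rigidity}

\begin{proposition}[Parallel gradient]\label{pr:local}
On $Z$, the function $\bb=-\rb$ is smooth with $\Hess\bb=0$,
and $V:=\Grad\rb$ is a parallel vector field with values in $\Omega^1$.
For each $z \in Z$, the geodesic $\zeta_{V(z)}$ is a calibrated line on which $\Psi$ is constant.
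\end{proposition}

\begin{proof}
Let $\zeta=\zeta_v$ be a calibrated line with $\zeta(0)=z$.
By \eqref{eq:cont}, condition \eqref{eq:rays} holds with $\bar{v}=v$,
and $\bb=-\rb$ is continuous on the open set $Z$.
Lemma~\ref{lm:supp} thus shows that
\[ I_f:=I^+_{v,f}+I^-_{v,f} \ge 0 \qquad \text{for every cut-off } f. \]
Adding the two inequalities of Lemma~\ref{lm:trace}, we see that the nonnegative quantities
$\tr_v I_{f_s}$ and $\int_{\R}(f_s\psi')^2 \,\td t$ tend to $0$ as $s \to \infty$.
Hence $I_{f_s} \to 0$.
Also $\psi' \equiv 0$, because $f_s \to \e^{\alpha\psi}$ locally uniformly.
So $\Psi$ is constant on $\zeta$, and $f_s(t)=\max\{1-|t|/s,0\}$.

Fix $w \in T_zM$ and put $q:=g_{\dot{\zeta}}(R_{\dot{\zeta}}P_w,P_w)$.
For $\chi \in C^{\infty}_c(\R \setminus \{0\})$ and $\lambda \in \R$,
\[ 0 \le \lim_{s \to \infty} I_{f_s+\lambda\chi}(w,w)
 =-2\lambda\int_{\R} q\chi \,\td t
 +\lambda^2\int_{\R} \big\{ (\chi')^2g_v^{\perp}(w,w)-q\chi^2 \big\} \,\td t. \]
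The term linear in $\lambda$ must vanish for every $\chi$, so $q \equiv 0$.
Consequently $I^{\pm}_{v,s}=g_v^{\perp}/s$.

By Lemma~\ref{lm:supp}, at every point of $Z$ both $\bb$ and $-\bb$
have upper supports with arbitrarily small Hessians.
Their restrictions to any geodesic in $Z$ are therefore concave.
(Otherwise, after subtracting an affine function and $\delta t^2$ for a small $\delta>0$,
the restriction would have an interior local minimum,
where every upper support of the restriction has second derivative at least $2\delta$.)
So $\bb$ is affine along geodesics in $Z$, and its slope is that of its upper supports:
\[ \bb(\exp_z w)=\bb(z)-g_v(v,w) \qquad \text{for small } w \in T_zM. \]
Hence $\bb$ is smooth, $\Hess\bb=0$, and $\td\rb(z)=\LL(v)$, which means $V(z)=v$.
Since $\td\rb$ is parallel, so is $V$, by (F3) and (F4).
\end{proof}

\subsection{Global splitting}

A ray starting at $x$ is an \emph{asymptote} of $\eta$ if it is a limit of
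maximizing geodesics from $x$ to $\eta(t_k)$ with $t_k \to \infty$.
A straight line is \emph{bi-asymptotic} to $\eta$ if its future half is an asymptote of $\eta$,
and the same holds after time reversal.

\begin{proof}[Proof of Theorem~$\ref{th:split}$ and Corollary~$\ref{cr:trans}$]
\textbf{Step 1} ($Z=M$).
The set $Z$ is open and nonempty, and $M$ is connected.
So it suffices to show that a smooth curve $\gamma:[0,1] \lra M$ with $\gamma([0,1)) \subset Z$ ends in $Z$.
As $r \to 1$, the parallel field $V(\gamma(r))$ converges to some $v$, and $v \in \Omega^1$ by (F4).
The derivative $(\bb \circ \gamma)'=-g_V(V,\dot{\gamma})$ is bounded,
so $\bb(\gamma(r))$ converges to some $c \in \R$.
By completeness $\zeta_v$ is defined on $\R$,
and $\zeta_{V(\gamma(r))}(t) \to \zeta_v(t)$ for each $t$.
The inequalities \eqref{eq:line} pass to the limit, since $u$ and $\bar{u}$ are lower semi-continuous.
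Thus $\gamma(1) \in Z$.

\medskip\noindent\textbf{Step 2} (The product).
The flow $\Phi_t(x)=\zeta_{V(x)}(t)$ of $V$ is complete and satisfies $\bb \circ \Phi_t=\bb+t$.
Hence $\Sigma:=\bb^{-1}(0)$ is a smooth hypersurface,
and $\Theta(t,x):=\Phi_t(x)$ is a diffeomorphism from $\R \times \Sigma$ onto $M$.
Since $DV=0$ and $D$ is torsion-free, $\td\Phi_t$ is the parallel transport along the flow lines.
By (F4) it preserves $L$ and $g_V$, which gives Corollary~\ref{cr:trans}.
Now $T\Sigma=\ker\td\bb$ is the $g_V$-orthogonal complement of $V$, and $g_V(V,V)=-1$.
Therefore $h:=g_V|_{T\Sigma}$ is Riemannian and $\Theta^*g_V=-\td t^2+h$.

By (F4) again, $g_V$ is parallel, so its Levi-Civita connection is $D$.
Given $w \in T_x\Sigma$, choose $\delta>0$ with $V(x)+\delta w \in \Omega$.
The geodesic with this initial velocity is complete,
and it projects to the $h$-geodesic with initial velocity $\delta w$.
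Thus $(\Sigma,h)$ is complete.
The curves $\Theta(\cdot,x)$ are calibrated lines, hence straight lines,
and $\Psi$ is constant on them by Proposition~\ref{pr:local}.

\medskip\noindent\textbf{Step 3} (Asymptotes).
If a causal vector $w$ satisfies $\td\bb(w) \le F(w)$,
then short initial segments of $\zeta_w$ are calibrated, as $u=\bb$ is affine.
By Lemma~\ref{lm:cal}(ii), we deduce that
\begin{equation}\label{eq:CS}
\td\bb(w)>F(w) \quad \text{for every causal $w$ that is not a positive multiple of $V$.}
\end{equation}
In particular, $\td\bb>0$ on all causal vectors.
Let $\|\cdot\|$ be the norm of the complete Riemannian metric $\hat{g}_V=\td t^2+h$.
Then $\|w\| \le C\,\td\bb(w)$ on $\ol{\Omega}$ for some constant $C$:
this holds at one point by compactness, and then everywhere by parallel transport.

Fix $x \in \Sigma$.
Since $\bb(x)=0$, we have $d_t:=d(x,\eta(t))=t+o(1)$ as $t \to \infty$.
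Let $t$ be large.
Causal curves from $x$ to $\eta(t)$ have $\hat{g}_V$-length at most $Ct$,
so they stay in a compact set.
Take a sequence of them with $\ell \to d_t$, divide each into $m$ arcs of equal $\hat{g}_V$-length,
and pass to a subsequence along which the division points converge.
If $m$ was chosen large, then for each $j$ the $j$-th arcs eventually lie,
together with the limits of their endpoints, in one convex neighborhood.
By (F2), the limit points are the vertices of a broken causal geodesic of length at least $d_t$.
It is maximizing, hence has no corner, and so it is $\zeta_{v_t}|_{[0,d_t]}$
for some $v_t \in \Omega^1 \cap T_xM$.

As $\bb$ is affine, $\td\bb(v_t)=t/d_t \to 1$.
Hence $v_t$ stays bounded as $t \to \infty$,
and every accumulation point $v$ satisfies $\td\bb(v)=1=F(v)$.
By \eqref{eq:CS}, $v_t \to V(x)$.
Thus the future half of $\Theta(\cdot,x)$ is an asymptote of $\eta$,
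and time reversal completes the proof.
\end{proof}

We end with two remarks on the scope of the argument.

\begin{remark}[Lorentzian case]
For $L(v)=g(v,v)/2$ we have $g_V=g$.
The above is then a proof of Newman's theorem \cite{Ne} when $\Psi$ is constant,
and of its weighted versions for the stated range of $N$ in general.
\end{remark}

\begin{remark}[Cases not treated]
The results of \cite{COO} also cover non-Berwald spacetimes,
and globally hyperbolic Berwald spacetimes that are not assumed timelike geodesically complete.
We make no claim about those cases.
The Berwald condition was used in Lemma~\ref{lm:supp} and throughout Section~\ref{sc:split},
and completeness is what makes the rays of Lemma~\ref{lm:cal}(iii) infinitely long.
\end{remark}

\end{document}
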